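\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[Positivity of simplicial volume]{Positivity of simplicial volume for nonpositively curved manifolds with few flat directions at one point}
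\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed nonpositively curved $n$-manifold has positive simplicial volume if its $(\floor{\frac n3}+1)$-Ricci curvature is negative at one point. This replaces $n/4$ by $n/3$ in a theorem of Connell and Wang, and it follows from a still weaker condition on the curvature tensor. By a different method, we prove positivity whenever some point of the universal cover is not the vertex of a flat quarter-plane. We also enlarge the range of degrees in which the cohomology of such manifolds is known to be bounded.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented $n$-manifold. Its \emph{simplicial volume}, due to Gromov \cite{Gr} and Thurston \cite{Th}, is the $\ell^1$-seminorm of the real fundamental class:
\[
\norm{M}=\inf\Big\{\sum_i|a_i| \;:\; \sum_i a_i\sigma_i \text{ is a singular cycle representing } [M]\Big\}.
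\]
A positive value bounds the minimal volume and the minimal entropy of $M$ from below, and it bounds the degrees of maps onto $M$ from above.

Positivity is known for negatively curved manifolds \cite{Gr,Th}, for locally symmetric spaces of noncompact type \cite{LS,Bu}, and for aspherical manifolds of dimension at least two with hyperbolic fundamental group \cite{Mi}. It can fail in nonpositive curvature, as flat manifolds and three-dimensional graph manifolds show. The following conjecture is attributed to Gromov (see \cite{Sa,CW1}).

\begin{conjecture}\label{conj}
If $M$ carries a metric with nonpositive sectional curvature and negative Ricci curvature, then $\norm{M}>0$.
\end{conjecture}

It was proved for $n=3$ by Connell and Wang \cite{CW2}, and for $n=4$ by Kim and Wan \cite{KW} (see also \cite{CRW1}). The results available in all dimensions need a stronger curvature hypothesis, which we now describe.

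Throughout, $M$ has a smooth metric of nonpositive sectional curvature, $X$ is its universal cover and $\Gamma$ is the deck group. For $v,w\in T_xM$ put
\[
\kappa(v,w)=-\langle \Rm(v,w)w,v\rangle\ \geq 0 .
\]
This is symmetric, and it is a positive semidefinite quadratic form in each variable. We say that $\Ric_{k}<0$ at $x$ if, for every unit $v\in T_xM$, the $k$ smallest eigenvalues of $\kappa(v,\cdot)$ have positive sum. Thus $\Ric_{k+1}<0$ at $x$ means that each null space of $\kappa(v,\cdot)$, which contains $v$, has dimension at most $k$. The condition $\Ric_n<0$ is negative Ricci curvature.

Connell and Wang proved that $\norm M>0$ if $\Ric_{\floor{n/4}+1}<0$ everywhere \cite{CW1}, and later that one point suffices \cite{CW2}. To our knowledge this is the best range in the literature. We extend it, using the following invariant.

\begin{defn}
A \emph{null pair} at $x$ is a pair of nonzero subspaces $V,W\subset T_xM$ such that $\kappa(v,w)=0$ for all $v\in V$ and $w\in W$. Let $\nu(x)$ be the maximum of $\dim V+2\dim W$ over all null pairs at $x$.
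\end{defn}

If $\Ric_{k+1}<0$ at $x$, then both members of a null pair have dimension at most $k$, so $\nu(x)\le 3k$.

\begin{thm}\label{thm:main}
If $\nu(x)\le n$ for some $x\in M$, then $\norm M>0$. In particular, $\norm M>0$ if $\Ric_{\floor{\frac n3}+1}<0$ at one point.
\end{thm}

\begin{remark}
The condition $\nu(x)\le n$ is strictly weaker than the Ricci condition. Let $n=2k+1\ge7$, and let the curvature operator at $x$ be diagonal in the basis $e_a\wedge e_b$, with eigenvalue $0$ on $e_1\wedge e_2,\dots,e_1\wedge e_k$ and $-1$ otherwise. Then $\nu(x)=n$, although $\kappa(e_1,\cdot)$ has nullity $(n-1)/2$.
\end{remark}

The number $n/4$ in \cite{CW1} comes from a lower bound for the Hessian of a Busemann function by the power $3/2$ of the curvature. It is noted there that a better exponent would relax the hypothesis, though not beyond $n/3$. We obtain the exponent $1+\eps$ everywhere, and the exponent $1$ near a generic point. Theorem \ref{thm:main} then exhausts what this kind of estimate can give (Remark \ref{rem:sharp}).

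Our second result puts no condition on the curvature tensor. A \emph{flat quarter-plane} is the image of a distance-preserving map $[0,\infty)^2\to X$, and its \emph{vertex} is the image of the origin.

\begin{thm}\label{thm:quarter}
Let $n\ge2$. If some point of $X$ is not the vertex of a flat quarter-plane, then $\norm M>0$.
\end{thm}

\begin{remark}
It is shown in \cite{CW2} that $\norm M>0$ if there is a point from which no geodesic ray carries a nonzero perpendicular parallel Jacobi field. The edges of a flat quarter-plane carry such fields, so Theorem \ref{thm:quarter} contains that result. It also allows flat strips through the point, and it contains the nonpositively curved case of Mineyev's theorem on hyperbolic groups. The proof adapts Mineyev's averaging \cite{Mi}. Connell, Ruan and Wang \cite{CRW2} earlier combined that averaging with localization to treat manifolds containing an isolated closed totally geodesic hypersurface.
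\end{remark}

Theorem \ref{thm:quarter} lets us pass the bound $n/3$ in the first case not covered by earlier work, namely $n=5$ in the next statement.

\begin{thm}\label{thm:three}
If $n\ge3$ and $\Ric_3<0$ everywhere, then $\norm M>0$.
\end{thm}

In lower degrees we have the following. The range obtained in \cite{CW1} under the same Ricci hypothesis is $p\ge4k$.

\begin{thm}\label{thm:bcohom}
If $\nu(x)<p$ for all $x\in M$, then the comparison map $H^p_b(M;\R)\to H^p(M;\R)$ is surjective. In particular, if $\Ric_{k+1}<0$ everywhere, it is surjective for all $p\ge 3k+1$.
\end{thm}

We do not prove Conjecture \ref{conj}, which remains open for $n\ge5$. Our theorems show that in a counterexample $\nu>n$ at every point, and every point of $X$ is the vertex of a flat quarter-plane.

Sections \ref{sec:straight} and \ref{sec:bary} set up the straightening. Section \ref{sec:jac} estimates its Jacobian and proves Theorem \ref{thm:main}. Section \ref{sec:cocycle}, which is independent of Sections \ref{sec:bary} and \ref{sec:jac}, proves Theorem \ref{thm:quarter}. Section \ref{sec:apps} contains the proofs of Theorems \ref{thm:three} and \ref{thm:bcohom} and some corollaries. The letters $c,C$ denote positive constants that depend on the metric and on parameters already fixed, but never on the simplex under consideration.

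\section{Straightening method}\label{sec:straight}

If a singular $n$-cocycle $\mathbf c$ on $M$ satisfies $|\mathbf c(\sigma)|\le C$ for all simplices $\sigma$, then
\begin{equation}\label{eq:dual}
|\langle \mathbf c,[M]\rangle|\le C\norm M .
\end{equation}
Both positivity theorems are proved by constructing such a cocycle with $\langle \mathbf c,[M]\rangle\neq0$. For the first we use Thurston's straightening, localized as in \cite{CW2}.

We parametrize $p$-simplices by the spherical simplex
\[
\Delta^p=\Big\{(a_0,\dots,a_p) : a_i\ge0,\ \sum a_i^2=1\Big\}.
\]
By a \emph{straightening} we mean a $\Gamma$-equivariant rule that assigns to each tuple $(y_0,\dots,y_p)$ in $X$ a smooth map $\st:\Delta^p\to X$ with these vertices, compatibly with passing to faces. We write $\Jac\st$ for the factor by which $\st$ multiplies $p$-dimensional volume.

\begin{prop}\label{prop:straight}
Let $\omega$ be a closed $p$-form on $M$. Suppose that, for some straightening and all tuples, $\Jac\st(a)\le C$ whenever $\st(a)$ lies over the support of $\omega$. Then the class of $\omega$ is represented by a bounded cocycle.
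\end{prop}

\begin{proof}
Given a singular simplex $\sigma$ of $M$, straighten the vertices of a lift and project back to obtain $\st\sigma$. The geodesic homotopies from the lifts to their straightenings are equivariant and compatible with faces. Hence $\sigma\mapsto\st\sigma$ is a chain map, chain homotopic to the identity. The cocycle $\sigma\mapsto\int_{\st\sigma}\omega$ therefore represents $[\omega]$, and it is bounded by $C\norm{\omega}_\infty\Vol(\Delta^p)$.
\end{proof}

\section{Barycentric straightening}\label{sec:bary}

We use a variant of the straightening of Lafont and Schmidt \cite{LS}, which comes from the barycenter method of Besson, Courtois and Gallot \cite{BCG}. Smoothed distance functions take the place of Patterson--Sullivan measures.

For $y\in X$ let $r=d(\cdot,y)$ and $f_y=\sqrt{1+r^2}$. This function is smooth, proper and $1$-Lipschitz. Away from $y$,
\begin{equation}\label{eq:hessf}
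\Hess f_y=\frac r{f_y}\Hess r+\frac1{f_y^{3}}\,dr\otimes dr .
\end{equation}
Since $\Hess(r^2/2)\ge g$, we also have $\Hess f_y\ge f_y^{-3}g$ everywhere.

Given $y_0,\dots,y_p$ and $a\in\Delta^p$, let $\st(a)$ be the unique minimum point of the strictly convex function $\sum a_i^2f_{y_i}$. It depends smoothly on $a$ by the implicit function theorem, and it defines a straightening.

At $x=\st(a)$, let $v_i$ be the unit vector pointing to $y_i$, or any unit vector if $x=y_i$. Define symmetric forms on $T_xX$, which we also regard as endomorphisms, by
\[
K=\sum_i a_i^2\Hess f_{y_i},\qquad H=\sum_i a_i^2\,\langle v_i,\cdot\rangle^2 .
\]
Let $0<\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $K$ and $h_1\ge\dots\ge h_n\ge0$ those of $H$. Since $H$ has trace one, $1/n\le h_1\le1$.

\begin{prop}\label{prop:jac}
For $1\le p\le n$,
\[
\Jac\st(a)\le 2^p\,\frac{(h_1\cdots h_p)^{1/2}}{\lambda_1\cdots\lambda_p}.
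\]
\end{prop}

\begin{proof}
Put $A=K\circ d\st$. Differentiating $\sum a_i^2\nabla f_{y_i}(\st(a))=0$ in a direction $b$ gives $Ab=-2\sum a_ib_i\nabla f_{y_i}$. Each $\nabla f_{y_i}$ is a multiple of $v_i$ of length at most one. By the Cauchy--Schwarz inequality, $|\langle Ab,w\rangle|\le2|b|\,H(w,w)^{1/2}$ for all $w$, that is, $AA^*\le4H$. Hence $\norm{\Lambda^pA}\le2^p(h_1\cdots h_p)^{1/2}$. Finally $d\st=K^{-1}A$ and $\norm{\Lambda^pK^{-1}}=(\lambda_1\cdots\lambda_p)^{-1}$.
\end{proof}

\section{Estimating the Jacobian}\label{sec:jac}

We first bound $\Hess f_y$ from below by the curvature. Given unit vectors $v,u$ at a point $x$, let $\gamma$ be the geodesic with $\gamma'(0)=v$, let $u(s)$ be the parallel translate of $u$ along it, and set
\[
\varphi(s)=\kappa(\gamma'(s),u(s)),\qquad I(v,u)=\int_0^1\varphi(s)\,ds .
\]

\begin{lem}\label{lem:index}
If $v$ points from $x$ to $y$ and $d(x,y)\ge1$, then $I(v,u)\le C\Hess r(u,u)$, where $r=d(\cdot,y)$.
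\end{lem}

\begin{proof}
Both sides are quadratic forms in $u$ with $v$ in their null space, so we may assume $u\perp v$. Let $Y$ be the Jacobi field along $\gamma$ that equals $u$ at $x$ and vanishes at $y$. Then
\[
S:=\Hess r(u,u)=\int_0^{d(x,y)}\big(|Y'|^2+\kappa(\gamma',Y)\big)\,ds .
\]
For $s\le1$ we have $|Y(s)-u(s)|^2\le\int_0^1|Y'|^2\le S$. If the sectional curvature is at least $-b$, it follows that $\varphi(s)\le2\kappa(\gamma',Y)+2bS$. Integrating gives $I(v,u)\le(2+2b)S$.
\end{proof}

It remains to compare $I(v,u)$ with $\varphi(0)=\kappa(v,u)$. For part (b) below we use the ideal generated by the derivatives of $\varphi$, in the spirit of the Bautin ideal method for Bernstein inequalities \cite{FY}.

\begin{lem}\label{lem:doubling}
\leavevmode
\begin{enumerate}
\item[(a)] For every $\eps>0$ there is $C$ such that $\kappa(v,u)^{1+\eps}\le C\,I(v,u)$ for all unit vectors $v,u$ at any point of $M$.
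\item[(b)] Every nonempty open subset of $M$ contains a nonempty open set $U$ for which there is $C$ such that $\kappa(v,u)\le C\,I(v,u)$ for all unit vectors $v,u$ at any point of $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $P_j(x;v,u)=-\langle(\nabla^j_{v,\dots,v}\Rm)(v,u)u,v\rangle$. This is a polynomial in $(v,u)$, homogeneous of degree $j+2$ in $v$ and of degree $2$ in $u$, and
\[
\varphi^{(j)}(s)=P_j(\gamma(s);\gamma'(s),u(s)).
\]
Write $I=I(v,u)$. All norms on polynomials of degree less than $N$ are equivalent. Applying this to the Taylor polynomial of $\varphi$, rescaled from $[0,\rho]$ to $[0,1]$, and using $\varphi\ge0$, we get
\begin{equation}\label{eq:taylor}
\max_{j<N}\rho^j|\varphi^{(j)}(0)|\le C_N\Big(\frac I\rho+\rho^N\sup_{[0,\rho]}|\varphi^{(N)}|\Big),\qquad 0<\rho\le1 .
\end{equation}

(a) Choose $N\ge1/\eps$. Since $M$ is compact, $\varphi$ and $\varphi^{(N)}$ are uniformly bounded. The claim is thus clear if $I=0$ or $I\ge1$. Otherwise \eqref{eq:taylor} with $\rho=I^{1/(N+1)}$ gives $\varphi(0)^{1+1/N}\le CI$, which suffices.

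(b) Trivialize $TM$ orthonormally over a ball in the given open set. For $j\ge1$ consider the linear map
\[
L_j(x):(q_0,\dots,q_{j-1})\longmapsto\sum_{i<j}q_i(v)P_i(x;v,u),
\]
where $q_i$ ranges over the homogeneous polynomials of degree $j-i$ in $v$. The rank of $L_j(x)$, and the dimension of the span of its image and $P_j(x)$, are bounded lower semicontinuous integer functions of $x$. Each is therefore locally constant on an open dense set. By Baire's theorem there is a point $x_0$ at which all of them are locally constant.

By Hilbert's basis theorem there is $N\ge1$ such that $P_N(x_0)$ lies in the ideal of $\R[v,u]$ generated by $P_0(x_0),\dots,P_{N-1}(x_0)$. Comparing bidegrees shows that $P_N(x_0)$ is in the image of $L_N(x_0)$. By the choice of $x_0$, the same holds for all $x$ near $x_0$. As $L_N$ has constant rank there, the preimage of $P_N(x)$ of least norm depends continuously on $x$. Hence on some ball $B(x_0,2\rho_0)$ with $\rho_0\le1$,
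\[
|P_N(x;v,u)|\le C\sum_{i<N}|P_i(x;v,u)|\qquad\text{for unit vectors } v,u .
\]

Take $U=B(x_0,\rho_0)$, and let $v,u$ be based in $U$. The vector $Z=(\varphi,\dots,\varphi^{(N-1)})$ satisfies $|Z'|\le C|Z|$ on $[0,\rho_0]$. By Gronwall's inequality, $|\varphi^{(N)}|\le C|Z(0)|$ on this interval. Now \eqref{eq:taylor} gives
\[
\rho^{N-1}|Z(0)|\le C\big(I/\rho+\rho^N|Z(0)|\big),\qquad 0<\rho\le\rho_0 .
\]
Fixing $\rho$ with $C\rho\le1/2$, we obtain $\varphi(0)\le|Z(0)|\le C'I$.
\end{proof}

\begin{prop}\label{prop:hess}
Let $v$ be the unit vector at $x\in X$ pointing to $y$ (any unit vector if $x=y$), and let $u$ be a unit vector at $x$. For every $\eps>0$ there is $c>0$ such that
\begin{equation}\label{eq:hess}
\Hess f_y(u,u)\ge c\,\kappa(v,u)^{1+\eps}.
\end{equation}
If $x$ is restricted to lie over a set $U$ as in Lemma \ref{lem:doubling}(b), this also holds with $\eps=0$.
\end{prop}

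\begin{proof}
If $d(x,y)\le1$, then $\Hess f_y\ge2^{-3/2}g$, while $\kappa$ is bounded. If $d(x,y)\ge1$, then $\Hess f_y\ge2^{-1/2}\Hess r$ by \eqref{eq:hessf}, and Lemmas \ref{lem:index} and \ref{lem:doubling} apply.
\end{proof}

Next we match the small eigenvalues of $K$ with those of $H$.

\begin{prop}\label{prop:match}
Let $Z\subset M$ be a compact set on which $\nu\le m\le n$. Suppose that $x=\st(a)$ lies over $Z$ and that \eqref{eq:hess} holds at $x$ for some $\eps\ge0$. Then
\[
\lambda_l\ge c\,h_{m-2l+1}^{1+\eps}\quad\text{if } 2l\le m,\qquad \lambda_l\ge c\quad\text{if } 2l>m,
\]
where $c$ depends only on the metric, $Z$, $\eps$ and the constant in \eqref{eq:hess}.
\end{prop}

\begin{proof}
Put $b=\max(1,m-2l+1)$, so that $b+2l>m$. Consider orthonormal families $e_1,\dots,e_l$ and $e'_1,\dots,e'_b$ at a point of $Z$. The zeros of a semidefinite form make up a linear subspace. So if all $\kappa(e'_j,e_i)$ vanished, the two spans would be a null pair, contradicting $\nu\le m$. By compactness there is $c_0>0$ such that $\max_{i,j}\kappa(e'_j,e_i)\ge c_0$ for all such families.

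Apply this to orthonormal eigenbases $(e_i)$ of $K$ and $(e'_j)$ of $H$, ordered as in Section \ref{sec:bary}. We find $i\le l$ and $j\le b$ with $\kappa(e'_j,e_i)\ge c_0$. Since $\kappa(\cdot,e_i)$ is a quadratic form,
\[
\sum_s a_s^2\,\kappa(v_s,e_i)=\sum_t h_t\,\kappa(e'_t,e_i)\ge c_0h_j\ge c_0h_b .
\]
By \eqref{eq:hess} and Jensen's inequality, $\lambda_l\ge K(e_i,e_i)\ge c\,(c_0h_b)^{1+\eps}$. If $2l>m$, then $h_b=h_1\ge1/n$.
\end{proof}

We will combine this with the elementary inequality
\begin{equation}\label{eq:pairs}
(h_1\cdots h_m)^{1/2}\le\prod_{1\le l\le m/2}h_{m-2l+1}.
\end{equation}
It follows from $h_jh_{j+1}\le h_j^2$ for $j=m-1,m-3,\dots$, together with $h_1\le1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
A limit of null pairs is a null pair, so the set $\{\nu\le n\}$ is open. Choose a closed ball $Z$ in it, and an open set $U\subset Z$ as in Lemma \ref{lem:doubling}(b). Suppose that $\st(a)$ lies over $U$. Proposition \ref{prop:match} with $m=n$ and $\eps=0$, together with \eqref{eq:pairs}, gives
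\[
\lambda_1\cdots\lambda_n\ge c\prod_{1\le l\le n/2}h_{n-2l+1}\ge c\,(h_1\cdots h_n)^{1/2}.
\]
Thus $\Jac\st(a)\le C$ by Proposition \ref{prop:jac}. Let $\omega$ be an $n$-form supported in $U$ with $\int_M\omega=1$. Its class is bounded by Proposition \ref{prop:straight}, and \eqref{eq:dual} gives $\norm M>0$.
\end{proof}

\begin{remark}\label{rem:sharp}
Suppose that $(V,W)$ is a null pair with $\dim V+2\dim W>n$. Let $H$ have eigenvalues of order $1$ on $V$ and equal to $\delta$ on $V^\perp$. The form $\sum_t h_t\kappa(e'_t,\cdot)$ is $O(\delta)$ on $W$, so its determinant is $O(\delta^{\dim W})=o((\det H)^{1/2})$ as $\delta\to0$. Hence \eqref{eq:hess} alone, even with $\eps=0$, cannot bound $(\det H)^{1/2}/\det K$ when $\nu>n$.
\end{remark}

\section{The averaged cocycle}\label{sec:cocycle}

In this section $n\ge2$, and $o\in X$ is not the vertex of a flat quarter-plane. The same is then true of every point of the orbit $O=\Gamma o$.

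The cocycle we construct counts the points $x\in O$ surrounded by the directions to the vertices of a simplex, much like Sullivan's cocycle for the Euler class \cite{Su}. This count need not be bounded. To correct it, we first move each vertex towards $x$ along a random chain of points of $O$. For all but a few $x$, two of the chains are very likely to merge, and then $x$ contributes nothing.

\subsection{Angles at points of the orbit}

For distinct points $x,x',y$ put
\[
\delta_y(x,x')=\cos\angle_x(y,x')+\cos\angle_{x'}(y,x).
\]
This is the increase of the derivative of the convex function $d(\cdot,y)$ along the segment $[x,x']$. In particular $\delta_y(x,x')\ge0$, or equivalently, the two angles have sum at most $\pi$.

\begin{lem}\label{lem:flat}
For every $\eps\in(0,1)$ there are $\beta\in(0,\eps)$ and $R\ge1$ with the following property. If $x\in O$, $d(x,x')\ge R$, $d(x,y)\ge R$, and
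\[
\angle_x(y,x')\ge\frac\pi2-\beta,\qquad\delta_y(x,x')\le\beta,
\]
then $\angle_x(y,x')\ge\pi-\eps$.
\end{lem}

\begin{proof}
Suppose not. Translating by $\Gamma$ and passing to a subsequence, we find $x'_j\to\xi'$ and $y_j\to\xi$, with $\xi,\xi'\in\partial X$, such that $\delta_{y_j}(o,x'_j)\to0$ and $\angle_o(\xi,\xi')=\theta\in[\pi/2,\pi-\eps]$. The derivative of $d(\cdot,y_j)$ along $[o,x'_j]$ varies by at most $\delta_{y_j}(o,x'_j)$. In the limit, $\angle_z(\xi,\xi')=\theta$ for every point $z$ on the ray from $o$ to $\xi'$.

As $z$ goes to infinity along this ray, $\angle_z(\xi,\xi')$ tends to $\sup_{x\in X}\angle_x(\xi,\xi')$ \cite[II.9.8]{BH}. So this supremum is less than $\pi$ and is attained at $o$. By the flat sector theorem \cite[II.9.9]{BH}, the rays from $o$ to $\xi$ and $\xi'$ then bound a Euclidean sector of angle $\theta$. It contains a flat quarter-plane with vertex $o$, a contradiction.
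\end{proof}

The next statement is a uniform version of \cite[Lemma III.3.1]{Ba}.

\begin{lem}\label{lem:thin}
There are $\eta\in(0,\frac12)$ and $D\ge1$ such that $d(z,[y,y'])\le D$ whenever $z\in O$ and $\angle_z(y,y')\ge\pi-2\eta$.
\end{lem}

\begin{proof}
Let $\eta$ and $D$ be the constants $\beta$ and $R$ of Lemma \ref{lem:flat} for $\eps=1/2$. Let $p$ be the point of $[y,y']$ nearest to $z$, and suppose that $d(z,p)>D$. After exchanging $y$ and $y'$ if necessary, $\angle_z(y,p)\ge\pi/2-\eta$. Then $y\ne p$ and $\angle_p(y,z)\ge\pi/2$. It follows that $\angle_z(y,p)\le\pi/2$ and $\delta_y(z,p)\le\sin\eta\le\eta$. This contradicts Lemma \ref{lem:flat}.
\end{proof}

Given $y_0,\dots,y_n\in X$, let $v_i(x)$ be the unit vector at $x$ pointing to $y_i$. Call $x\in O$ \emph{$(\tau,R)$-balanced} if $d(x,y_i)\ge R$ for all $i$ and $|\sum t_iv_i(x)|\le\tau$ for some probability vector $t=(t_0,\dots,t_n)$.

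\begin{lem}\label{lem:classes}
For every $\eps\in(0,\frac12)$ there are $\tau>0$, $R\ge1$ and an integer $Q$ with the following property. For any $y_0,\dots,y_n\in X$, the $(\tau,R)$-balanced points can be divided into at most $Q$ classes, and each class can be assigned two indices $a\ne b$, so that
\[
\angle_z(y_a,x)\ge\pi-\eps\quad\text{and}\quad\angle_z(y_b,x)\ge\pi-\eps
\]
whenever $x$ and $z$ belong to the class, $d(x,z)\ge R$ and $d(z,y_a)\le d(x,y_a)$.
\end{lem}

\begin{proof}
Let $\beta_1,R_1$ be given by Lemma \ref{lem:flat} for $\eps$, and let $\beta_2,R_2$ be given by it for $\eps'=\beta_1/3$. Put
\[
R=\max(R_1,R_2),\qquad t_*=\frac{\sin\beta_2}{4(n+1)},\qquad\tau=\frac{t_*\beta_2}3 .
\]
Choose a vector $t(x)$ for each balanced point $x$. Sort the balanced points into classes so that, within a class, $t(x)$ varies by at most $\tau$ in the $\ell^1$-norm and each angle $\angle_x(y_i,y_j)$ varies by at most $\eps'$. The number of classes needed depends only on $n$, $\tau$ and $\eps'$.

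Let $x,x'$ lie in the same class, with $d(x,x')\ge R$. Write
\[
t=t(x),\quad\theta_i=\angle_x(y_i,x'),\quad\theta'_i=\angle_{x'}(y_i,x),\quad\delta_i=\cos\theta_i+\cos\theta'_i\ge0 .
\]
Then $|\sum t_i\cos\theta_i|\le\tau$ and $|\sum t_i\cos\theta'_i|\le2\tau$. Hence $\sum t_i\delta_i\le3\tau$, and so $\delta_i\le\beta_2$ whenever $t_i\ge t_*$. Some index $i$ with $t_i\ge t_*$ has $\theta_i\ge\pi/2-\beta_2$, since otherwise
\[
\sum_it_i\cos\theta_i\ge\big(1-(n+1)t_*\big)\sin\beta_2-(n+1)t_*\ge\tfrac12\sin\beta_2>\tau .
\]
For this $i$, Lemma \ref{lem:flat} gives $\theta_i\ge\pi-\eps'$, and hence $\theta'_i\le\eps'$.

Now let $j$ be any index. The angle $\theta_j$ is within $\eps'$ of $\pi-\angle_x(y_j,y_i)$, and $\theta'_j$ is within $\eps'$ of $\angle_{x'}(y_j,y_i)$. As $x$ and $x'$ lie in the same class, $|\theta_j+\theta'_j-\pi|\le3\eps'=\beta_1$. Therefore $\delta_j\le\beta_1$ and $\max(\theta_j,\theta'_j)\ge\pi/2-\beta_1$. Lemma \ref{lem:flat}, applied at $x$ or at $x'$, leaves two possibilities:
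\[
\theta_j\ge\pi-\eps\ \text{ and }\ \theta'_j\le\eps,\qquad\text{or}\qquad\theta'_j\ge\pi-\eps\ \text{ and }\ \theta_j\le\eps .
\]
Say that $y_j$ is \emph{behind} $x$ in the first case and behind $x'$ in the second. Because of the obtuse angle, $y_j$ is strictly closer to the point that it is behind.

If a class contains no pair at distance at least $R$, any $a\ne b$ will do. Otherwise fix such a pair. Two of $y_0,y_1,y_2$, say $y_a$ and $y_b$, are behind the same member of it. They subtend an angle of at most $2\eps$ at that member, and thus of at most $3\eps$ at every point of the class. Since $3\eps<\pi-2\eps$, they are behind the same member of every pair in the class at distance at least $R$. If $d(z,y_a)\le d(x,y_a)$, that member of the pair $x,z$ is $z$.
\end{proof}

\subsection{Random chains}

Fix $\eta$ and $D$ from Lemma \ref{lem:thin}, and $\tau,R,Q$ from Lemma \ref{lem:classes} with $\eps=\eta/2$. Choose $L\ge\max(R,10D)$ so large that
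\begin{equation}\label{eq:L}
\arcsin\frac{4D}L\le\frac\eta2,\qquad\frac1L+\arcsin\frac DL\le\tau .
\end{equation}
Let $m$ bound the number of points of $O$ in any closed ball of radius $2L$.

Toss independent fair coins at the points of $O$. Call $z\in O$ \emph{marked} if it is the only point within distance $L$ of $z$ that shows heads. Distinct marked points are more than $L$ apart. Each point is marked with probability at least $2^{-m}$, and these events are independent for points that are pairwise more than $2L$ apart. The law of the marking is $\Gamma$-invariant.

Fix a marking and a point $x\in O$. We need three elementary facts.
\begin{enumerate}
\item[(i)] If $d(p,[z,y])\le r<d(z,p)$, then $\angle_z(p,y)\le\arcsin(r/d(z,p))$. This holds because $\exp_z^{-1}$ is $1$-Lipschitz.
\item[(ii)] If two points at distance at least $L$ both lie within $D$ of a segment $[y,x]$, then their distances to $x$ differ by at least $L-4D$. This follows by projecting them to the segment.
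\item[(iii)] If $p$ and $z$ lie within $2D$ of $[y,x]$, with $d(p,z)\ge L$ and $d(x,p)\ge d(x,z)+4D$, then $\angle_z(p,y)\le\eta/2$. Indeed, the projection of $p$ to $[y,x]$ lies between $y$ and the projection of $z$. By convexity $d(p,[z,y])\le4D$, so (i) and \eqref{eq:L} apply.
\end{enumerate}

A \emph{gate} of $p\in X$ is a marked point $z$ with
\[
d(z,x)\ge L,\qquad d(z,p)\ge L,\qquad\angle_z(p,x)\ge\pi-\eta .
\]
By Lemma \ref{lem:thin} it lies within $D$ of $[p,x]$, so that
\begin{equation}\label{eq:step}
d(x,z)\le d(x,p)-L+2D .
\end{equation}
By (ii), distinct gates of $p$ have distinct distances to $x$. If $p$ has a gate, its \emph{successor} is the gate farthest from $x$. The \emph{chain} of $y\in X$ starts at $y$ and passes to successors until it reaches a point $T_x(y)$ with no gate. It is finite by \eqref{eq:step}, and it depends on only finitely many coins.

\begin{lem}\label{lem:chain}
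\leavevmode
\begin{enumerate}
\item[(a)] Every point of the chain of $y$ lies within $D$ of $[y,x]$.
\item[(b)] If $z$ is marked, $d(z,x)\ge L$, $d(z,y)\ge L$ and $\angle_z(y,x)\ge\pi-\eta/2$, then the chain of $y$ passes through $z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We argue by induction along the chain. Suppose that $p$ is within $D$ of $[y,x]$ and has successor $z$. By convexity $z$ is within $2D$ of $[y,x]$. By \eqref{eq:step} and (iii), $\angle_z(p,y)\le\eta/2$. Hence $\angle_z(y,x)\ge\pi-2\eta$, and Lemma \ref{lem:thin} puts $z$ within $D$ of $[y,x]$.

(b) The point $z$ is a gate of $y$. So it lies within $D$ of $[y,x]$, and $d(x,y)>d(x,z)$. Let $p$ be the last point of the chain with $d(x,p)>d(x,z)$. We claim that $z$ is a gate of $p$. This is clear if $p=y$. Otherwise $p$ is marked, so $d(p,z)\ge L$. Then (a), (ii) and (iii) give $\angle_z(p,y)\le\eta/2$, and thus $\angle_z(p,x)\ge\pi-\eta$, as claimed.

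The successor of $p$ is therefore at least as far from $x$ as $z$ is. By the choice of $p$ it is no farther. So it equals $z$.
\end{proof}

Put $w_x(y)=\exp_x^{-1}T_x(y)$. By Lemma \ref{lem:chain}(a) and (i),
\begin{equation}\label{eq:w}
d(x,y)\ge L\quad\Longrightarrow\quad|w_x(y)|\ge L\ \text{ and }\ \angle\big(w_x(y),\exp_x^{-1}y\big)\le\arcsin\frac DL .
\end{equation}

\subsection{The cocycle}

Choose a nonnegative $n$-form $\omega_o$ on the vector space $T_oX$, supported in the unit ball and of integral one. Translate it by $\Gamma$ to obtain forms $\omega_x$ on $T_xX$ for $x\in O$. Define
\[
\mathbf c_x(y_0,\dots,y_n)=\int_{[w_x(y_0),\dots,w_x(y_n)]}\omega_x ,
\]
the integral being over the affine simplex with these ordered vertices. For each marking, $\mathbf c_x$ is a cocycle on $X^{n+1}$ by Stokes' theorem, and $|\mathbf c_x|\le1$. It vanishes if two of the points $T_x(y_i)$ coincide. Let $\E$ denote expectation over markings.

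\begin{prop}\label{prop:sum}
There is $C$ such that $\sum_{x\in O}\E\,|\mathbf c_x(y_0,\dots,y_n)|\le C$ for all $y_0,\dots,y_n\in X$.
\end{prop}

\begin{proof}
At most $(n+1)m$ points of $O$ are within $L$ of some $y_i$. We discard them.

Suppose that $\mathbf c_x\ne0$ for some marking, and write $w_i=w_x(y_i)$. Then $|\sum s_iw_i|\le1$ for some probability vector $s$. Let $t$ be the probability vector proportional to $(s_i|w_i|)$. By \eqref{eq:w} and \eqref{eq:L},
\[
\Big|\sum_it_iv_i(x)\Big|\le\Big|\sum_it_i\frac{w_i}{|w_i|}\Big|+\arcsin\frac DL\le\frac1L+\arcsin\frac DL\le\tau .
\]
So $x$ is $(\tau,R)$-balanced.

Consider one class of Lemma \ref{lem:classes}, with its indices $a,b$. List its undiscarded points as $x_1,x_2,\dots$ in order of nondecreasing distance from $y_a$, and let $x=x_r$. Among $x_1,\dots,x_{r-1}$ we can greedily select at least $(r-1)/m-1$ points that are more than $2L$ from $x$ and from each other. By Lemma \ref{lem:classes}, each selected point $z$ satisfies
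\[
\angle_z(y_a,x)\ge\pi-\eta/2,\qquad\angle_z(y_b,x)\ge\pi-\eta/2 .
\]
If $z$ is marked, Lemma \ref{lem:chain}(b) shows that the chains of $y_a$ and $y_b$ both pass through it. From there on they agree, so $\mathbf c_x=0$. By independence,
\[
\E\,|\mathbf c_{x_r}|\le(1-2^{-m})^{(r-1)/m-1}.
\]
It remains to sum over $r$ and over the at most $Q$ classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quarter}]
By Proposition \ref{prop:sum}, $\mathbf c=\sum_{x\in O}\E\,\mathbf c_x$ is a bounded $\Gamma$-invariant cocycle on $X^{n+1}$. Evaluating it on the vertices of lifts gives a bounded singular cocycle on $M$. By \eqref{eq:dual} it suffices to show that $\langle\mathbf c,[M]\rangle=1$.

Take a smooth triangulation of $M$ and lift it to $X$. For a given marking, let $\Phi:X\to T_oX$ be affine on each simplex, with value $w_o(y)$ at each vertex $y$. By invariance, we may trade the sum over $O$ for a sum over all positively oriented $n$-simplices $\sigma$ of $X$:
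\[
\langle\mathbf c,[M]\rangle=\E\sum_\sigma\mathbf c_o(\sigma)=\E\int_X\Phi^*\omega_o .
\]

The simplices have bounded diameter, so those far from $o$ subtend small angles at $o$. By \eqref{eq:w}, there is a compact set, independent of the marking, outside which the following holds. On each simplex, the values of $\exp_o^{-1}$ and the vertex values of $\Phi$ have length at least $L$ and lie within angle $\pi/3$ of a common direction. Convex combinations of these vectors have length at least $L/2>1$. So outside the compact set, the linear homotopy from $\Phi$ to $\exp_o^{-1}$ avoids the support of $\omega_o$. By Stokes' theorem,
\[
\int_X\Phi^*\omega_o=\int_X(\exp_o^{-1})^*\omega_o=1 .\qedhere
\]
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Negative $3$-Ricci curvature}

Theorem \ref{thm:three} follows from Theorem \ref{thm:quarter} and Proposition \ref{prop:null} below.

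\begin{lem}\label{lem:nojacobi}
Suppose that $\Ric_3<0$ everywhere. Let $N$ be a smooth normal vector field along the interior of a flat quarter-plane that is a Jacobi field along every segment. Then $N=0$.
\end{lem}

\begin{proof}
For a unit tangent vector $u$ of the quarter-plane, the null space of $\kappa(u,\cdot)$ contains the tangent plane and has dimension at most two. By compactness of $M$, there is $c>0$ with $\kappa(u,N)\ge c|N|^2$. The Jacobi equation gives $\Hess|N|^2(u,u)\ge2c|N|^2$.

Suppose that $N\ne0$. For $p$ at distance more than one from the edges, let $G(p)$ be the integral of $|N|^2$ over the unit disc $B$ centered at $p$. If $N$ vanished on $B$ it would vanish along every segment from $p$, so $G>0$. Moreover $\Hess G(u,u)\ge2cG$.

A Jacobi field $J$ along a segment of unit length satisfies $|J(1)|^2\le C\int_0^1|J(s)|^2s\,ds$, with $C$ uniform by compactness of $M$. Applying this along the radii of $B$ gives
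\[
|\nabla G|\le\int_{\partial B}|N|^2\le CG .
\]
Away from critical points we therefore have
\[
\operatorname{div}\frac{\nabla G}{|\nabla G|}=\frac{\Hess G(u,u)}{|\nabla G|}\ge\frac{2c}C ,
\]
where $u$ is a unit vector perpendicular to $\nabla G$. Being strictly convex, $G$ has at most one critical point, so there are discs of any radius $\rho$ that contain none. On such a disc the divergence theorem gives $(2c/C)\pi\rho^2\le2\pi\rho$. This is false for large $\rho$.
\end{proof}

\begin{prop}\label{prop:null}
If $n\ge3$ and $\Ric_3<0$ everywhere, then the vertices of flat quarter-planes form a set of measure zero in $X$.
\end{prop}

\begin{proof}
Let $\mathcal F$ be the bundle of orthonormal $2$-frames of $X$, with any Riemannian metric. For $e=(x;e_1,e_2)\in\mathcal F$ put $q_e(s,t)=\exp_x(se_1+te_2)$. Let $\Omega=(-1,\infty)^2$, and let $\mathcal Q$ be the set of frames $e$ for which $q_e$ preserves distances on $\overline\Omega$. Every flat quarter-plane has the form $q_e(\overline\Omega)$ with $e\in\mathcal Q$. For such $e$, let $\mathcal T_e\subset\mathcal F$ be the submanifold of frames tangent to $q_e(\Omega)$.

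We claim that all frames of $\mathcal Q$ close to $e$ lie in $\mathcal T_e$. Otherwise there are $e^j\in\mathcal Q\setminus\mathcal T_e$ converging to $e$. Let $\hat e^j$ be the point of $\mathcal T_e$ nearest to $e^j$. Along a subsequence, the directions from $\hat e^j$ to $e^j$ converge to a unit vector $\zeta$ normal to $\mathcal T_e$. Let $J$ be the derivative of $e\mapsto q_e$ in the direction $\zeta$. In global coordinates on $X$, it is the $C^2_{\mathrm{loc}}$ limit of $(q_{e^j}-q_{\hat e^j})/d(e^j,\hat e^j)$.

For large $j$, both $q_{e^j}$ and $q_{\hat e^j}$ send any given compact segment of $\Omega$ to a geodesic. Hence $J$ is a Jacobi field along every segment of $\Omega$. So is its normal component, because $q_e(\Omega)$ is totally geodesic. By Lemma \ref{lem:nojacobi}, $J$ is tangent to $q_e(\Omega)$. The components of $\zeta$ are $J$, $\nabla_{e_1}J$ and $\nabla_{e_2}J$ at the origin, so $\zeta$ is tangent to $\mathcal T_e$. This contradiction proves the claim.

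By the claim, if $e'\in\mathcal Q$ is close to $e$, then the convex surface $q_{e'}(\overline\Omega)$ passes through $x$ with tangent plane spanned by $e_1,e_2$. It is therefore contained in $q_e(\R^2)$. Covering $\mathcal Q$ by countably many such neighborhoods, we see that all flat quarter-planes lie in countably many smooth images of $\R^2$.
\end{proof}

\subsection{Bounded cohomology}

As in \cite{LW,CW1}, surjectivity in degree $p$ comes from a bound on the $p$-dimensional Jacobian.

\begin{proof}[Proof of Theorem \ref{thm:bcohom}]
We may assume $p\le n$. Apply Proposition \ref{prop:match} with $Z=M$, $m=p-1$ and $\eps=1/p$, and put $\Pi=\prod_{1\le l<p/2}h_{p-2l}$. We obtain $\lambda_1\cdots\lambda_p\ge c\,\Pi^{1+1/p}$.

The product $\Pi$ has fewer than $p/2$ factors, each in $[h_p,1]$, so $\Pi^{1/p}\ge h_p^{1/2}$. By \eqref{eq:pairs}, $\Pi\ge(h_1\cdots h_{p-1})^{1/2}$. Thus
\[
\lambda_1\cdots\lambda_p\ge c\,(h_1\cdots h_p)^{1/2}.
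\]
By Proposition \ref{prop:jac}, straight $p$-simplices have uniformly bounded Jacobian. Proposition \ref{prop:straight} now applies to every closed $p$-form.
\end{proof}

\subsection{Analytic metrics}

\begin{cor}
If $n\ge2$, the metric is real analytic and $\norm M=0$, then every point of $X$ lies in a complete flat plane.
\end{cor}

\begin{proof}
By Theorem \ref{thm:quarter}, each point lies in a flat quarter-plane $q_e(\overline\Omega)$, in the notation above. The map $q_e$ is analytic on $\R^2$ and is a totally geodesic isometric immersion on $\Omega$. It is therefore one on all of $\R^2$. Since geodesics of $X$ minimize, it preserves distances.
\end{proof}

Connell, Ruan and Wang \cite{CRW2} expect every closed analytic nonpositively curved manifold of rank one and dimension at least two to have positive simplicial volume. The corollary reduces this to showing that flats cannot cover $X$ in that case. We do not know how to show this.

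\subsection{Minimal volume and minimal entropy}

Gromov \cite{Gr} proved that $\norm N\le C_n\,h(N)^n\Vol(N)$ for every closed oriented Riemannian $n$-manifold $N$, where $h(N)$ is the volume growth entropy. Also $\norm N\ge|\deg f|\,\norm M$ for every map $f:N\to M$, and $h(N)\le n-1$ when the Ricci curvature of $N$ is at least $-(n-1)$. This gives the following extension of the entropy inequality of \cite{CW1}.

\begin{cor}
Let $M$ satisfy the hypotheses of Theorem \ref{thm:main}, \ref{thm:quarter} or \ref{thm:three}. There is $c>0$, depending only on the homotopy type of $M$, such that
\[
h(N)^n\Vol(N)\ge c\,|\deg f|
\]
for every map $f:N\to M$ from a closed oriented Riemannian $n$-manifold. If $\deg f\ne0$, then the minimal entropy and the minimal volume of $N$ are positive.
\end{cor}

\end{document}
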